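# Linear Coherent Estimation with Costly Spatial Collaboration

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sensor network is considered in which nodes share observations over links that consume power, and then send linear combinations of them to a fusion center over a coherent multiple access channel. Kar and Varshney obtained the optimal tradeoff between cumulative power and distortion when every link is either free or unavailable. We remove this restriction and determine how closely the tradeoff can be approached in polynomial time. For arbitrary costs, gains and covariances, the optimal distortion can be attained within a factor arbitrarily close to $\kappa_x\kappa_g$, where the two indices measure correlation among the observations and among the channel gains. Every smaller factor is NP-hard. For uncorrelated noise, known channels and local SNR at most $\gamma$, the best distortion factor is $1+\Theta(\gamma)$, and it equals $1+\gamma-O(\gamma^2)$ at low SNR. In that setting any achievable distortion can also be met exactly with $1.1\sqrt{1+\gamma}$ times the minimum power, and the square root is of optimal order.

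## I. Introduction

The nodes of a wireless sensor network can improve the estimate formed at a fusion center (FC) by exchanging observations before they transmit. This exchange, called *collaboration*, draws on the same power supply as the transmission. The designer must therefore choose the links, the combining weights and the division of power together.

Without collaboration, the optimal amplify-and-forward weights for a coherent multiple access channel were found in [2]. Collaboration over orthogonal channels was studied in [3]. For the coherent channel, the main theorem of Kar and Varshney [1, Theorem 1] gives the optimal cumulative power-distortion tradeoff when each link has cost zero or infinity. For other costs they proposed a greedy procedure. Liu, Kar, Fardad and Varshney [4] obtained better numerical results by reweighted $\ell_1$ minimization. Neither method has an approximation guarantee, and we know of no later one that does.

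With one transmitter, the problem contains subset selection in linear regression, which is hard in general [5], [6]. Das and Kempe [7] showed that greedy selection achieves a fraction $1-e^{-\lambda}$ of the optimum, where $\lambda$ is a smallest sparse eigenvalue of the normalized design matrix. Such eigenvalue bounds say little about networks. Two links carrying the same observation become collinear as the transmission power grows, so $\lambda\to0$ even when the noise is white.

The contributions of this paper are as follows.

- An algorithm for arbitrary link costs whose approximation factor depends only on two correlation indices, and does not deteriorate with the channel strengths or the size of the network.
- A matching NP-hardness result for every value of the two indices.
- For uncorrelated noise, an algorithm that meets a distortion target exactly with bounded excess power, and lower bounds of the correct order for both distortion and power at every local SNR.

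The algorithms combine a block form of the perspective relaxation (see [9]), the Frank–Wolfe method [10] and pipage rounding [11], with rounding directions chosen in the spirit of [12]. The lower bounds for white noise use Feige's partition systems [13], a Poisson comparison as in [14], and random sparsification as in [15].

Section II formulates the problem. Section III treats general networks and Section IV treats uncorrelated noise. Section V concludes, and the longer proofs are in the appendices.

## II. Problem Formulation

### A. Sensing, Collaboration and Transmission

We use the model of [1]. A zero-mean parameter $\theta$ of variance $\eta^2$ is observed by $N$ sensors, the first $M$ of which are also transmitters:
$$x=\tilde h\theta+\epsilon,\qquad z=Wx,\qquad y=\tilde g^Tz+u .$$
The gains $\tilde h,\tilde g$ have means $h,g$ and covariances $\Sigma_h,\Sigma_g$. The zero-mean noises $\epsilon,u$ have covariance $\Sigma\succ0$ and variance $\xi^2>0$. The parameter, gains and noises are independent. Put
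$$\tilde\Sigma=\Sigma+\eta^2\Sigma_h,\qquad E_x=\tilde\Sigma+\eta^2hh^T .$$
The transmission power is $P_W=\operatorname{Tr}[WE_xW^T]$. The distortion $D_W$ of the best linear estimate of $\theta$ from $y$ is determined by the equivalent Fisher information
$$J_W=\frac1{D_W}-\frac1{\eta^2}=\frac{(g^TWh)^2}{g^TW\tilde\Sigma W^Tg+\operatorname{Tr}[\Sigma_gWE_xW^T]+\xi^2}. \tag{1}$$

### B. Problem Statement

A nonzero weight $W_{mn}$ requires the link $(m,n)$, which costs $C_{mn}\in[0,\infty]$, with $C_{mm}=0$. Let $c(S)$ be the cost of a set $S$ of links. The *total power* of $W$ is $P_W+c(\operatorname{supp}W)$.

We write $D_{\rm opt}(P^C)$ and $J_{\rm opt}(P^C)$ for the best distortion and information at total power at most $P^C$. We write $P_{\rm opt}(J)$ for the least total power that achieves information $J$. All finite data are rational, and running times are measured in their bit length. Irrational intermediate quantities are computed to polynomially many bits.

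### C. Correlation Indices

For transmission power $P$, let $\tilde\Sigma_g=\Sigma_g+(\xi^2/P)I$. Let $\operatorname{dg}(\cdot)$ denote the diagonal part of a matrix. The *correlation indices* are any numbers $\kappa_x,\kappa_g\ge1$ such that
$$\operatorname{dg}(\tilde\Sigma)\preceq\kappa_x\tilde\Sigma,\qquad \operatorname{dg}(E_x)\preceq\kappa_xE_x,\qquad \operatorname{dg}(\tilde\Sigma_g)\preceq\kappa_g\tilde\Sigma_g \tag{2}$$
at $P=P^C$, and hence at all smaller $P$. Every network has finite indices. The best constant in each inequality is the reciprocal of the smallest eigenvalue of the corresponding correlation matrix. We set $\kappa=\kappa_x\kappa_g$.

## III. Main Results: Power Allocation with Arbitrary Costs

### A. Explicit Formulation

Identify an $M\times N$ matrix $F$ with $f=\operatorname{vec}(F)$, and define
$$b=h\otimes g,\qquad \Omega=\tilde\Sigma\otimes gg^T+E_x\otimes\tilde\Sigma_g . \tag{3}$$
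If $W$ is the multiple of $F$ with $P_W=P$, then (1) equals $(b^Tf)^2/f^T\Omega f$. The best information on a link set $S$ is therefore
$$\operatorname{val}(S)=\max_{\operatorname{supp}f\subseteq S}\{2b^Tf-f^T\Omega f\}=b_S^T\Omega_{SS}^{-1}b_S . \tag{4}$$
This is the tradeoff of [1, Theorem 1]. With general costs, (4) must also be maximized over $P$ and $S$ subject to $P+c(S)\le P^C$.

### B. Achievable Distortion

**Theorem 1** *(Power-distortion tradeoff for arbitrary costs).* Fix $\varepsilon>0$ and an integer $\ell\ge1$. There is a deterministic polynomial-time algorithm that, given any network, costs, budget $P^C$ and indices with $\kappa_x\ge\ell$, returns $W$ of total power at most $\ell P^C$ such that
$$D_W\le\rho\,D_{\rm opt}(P^C),\qquad J_W\ge J_{\rm opt}(P^C)/\rho,\qquad \rho=(1+\varepsilon)\frac{\kappa_x\kappa_g}{\ell}.$$

*Proof:* See Appendix A. ∎

The principal case is $\ell=1$. It respects the budget exactly and places no condition on the network. One may always add the free links, spend the remaining power on transmission and reoptimize by (4). For costs in $\{0,\infty\}$, the output is then the exact solution of [1].

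*Example 1:* Let $\tilde\Sigma$ and $\Sigma_g$ be diagonal, and suppose that every local SNR $\eta^2h_n^2/\tilde\Sigma_{nn}$ is at most $\gamma$. Then $\operatorname{dg}(E_x)\preceq(1+\gamma)\tilde\Sigma\preceq(1+\gamma)E_x$, so one can take $\kappa=1+\gamma$.

*Example 2:* In the finite-cost simulations of [1, Section IV], $\tilde\Sigma$ and $\Sigma_g$ are diagonal and all pairs of observations have correlation $0.3$. Hence $\kappa=1/0.7$. For these statistics the algorithm secures essentially $70\%$ of the optimal information, for any number of nodes and any costs.

### C. Optimality of the Factor

**Theorem 2** *(Converse).* Fix rational $\kappa_x,\kappa_g,\ell\ge1$ and $1\le\rho<\kappa_x\kappa_g/\ell$. Given a network satisfying (2), a budget $P^C$ and a number $D^*$, it is NP-hard to distinguish
$$D_{\rm opt}(P^C)\le D^*\qquad\text{from}\qquad D_{\rm opt}(\ell P^C)>\rho D^*,$$
even when all costs lie in $\{0,1,\infty\}$.

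*Proof:* See Appendix B. ∎

Unless P = NP, the approximation threshold of the finite-cost problem is therefore exactly $\kappa_x\kappa_g$, for both distortion and information. In particular, no constant factor is possible over all networks.

## IV. Networks with Uncorrelated Noise

This section concerns the networks of Example 1, which have an electrical description. Put $a_n=\eta^2h_n^2/\tilde\Sigma_{nn}$, and call $G_m=g_m^2/[\tilde\Sigma_g]_{mm}$ the *strength* of transmitter $m$. Form a circuit with a vertex for each sensor, a separate vertex for each transmitter, and conductances

- $a_n$ between a supply terminal and sensor $n$;
- $a_nG_m$ between sensor $n$ and transmitter $m$, for $(m,n)\in S$;
- $G_m$ between transmitter $m$ and a ground terminal.

**Lemma 3.** The effective conductance between the terminals is $\eta^2\operatorname{val}(S)$.

*Proof:* Links with $g_mh_n=0$ contribute nothing and can be dropped. Put $I_{mn}=\eta^2g_mF_{mn}h_n$. Multiplied by $\eta^2$, the objective in (4) becomes
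$$2\sum_{m,n}I_{mn}-\sum_n\frac{(\sum_mI_{mn})^2}{a_n}-\sum_{m,n}\frac{I_{mn}^2}{a_nG_m}-\sum_m\frac{(\sum_nI_{mn})^2}{G_m}.$$
This is twice the value of a flow minus its energy. By Thomson's principle [16], its maximum is the effective conductance. ∎

Topology design is thus a structured case of the weighted effective-resistance problem of Chan et al. [8].

We next turn to $P_{\rm opt}(J)$, the other half of the tradeoff in [1, Theorem 1]. Near the centralized limit, a small loss in distortion can correspond to a large loss in power, so it matters that the target be met exactly.

**Theorem 4** *(Exact distortion with bounded excess power).* Fix $\gamma,\varepsilon>0$. Suppose that $\tilde\Sigma$ is diagonal, $\Sigma_g=0$ and all local SNRs are at most $\gamma$. For any achievable $J$, a deterministic polynomial-time algorithm finds $W$ with $J_W\ge J$ and total power at most
$$(1+\varepsilon)\min\{1+\gamma,\ 1.09\sqrt{1+\gamma}\}\;P_{\rm opt}(J).$$

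*Proof:* See Appendix C. ∎

Theorem 2 uses correlated noise or correlated channel gains. The next result shows that the dependence on $\gamma$ is necessary even in the simplest model.

**Theorem 5** *(Converse for white noise).* Fix a rational $\gamma$, and consider networks with $h=\mathbf 1$, $\Sigma=I$, $\eta^2=\gamma$ and $\Sigma_h=\Sigma_g=0$. No polynomial-time algorithm attains the optimal distortion within a factor $\Lambda$, or the optimal power within a factor $\sqrt\Lambda$, in either of the following cases:

(a) $0<\gamma\le1/5$ and $\Lambda=1+\gamma-4\gamma^2$, unless P = NP;

(b) $\gamma\ge600$ and $\Lambda=\gamma/600$, unless NP ⊆ BPP.

*Proof:* See Appendix D. ∎

For intermediate $\gamma$, the class with local SNR at most $\gamma$ contains the instances with SNR $1/5$. Hence, with known channels and for all $\gamma>0$, both the best distortion factor and the square of the best power factor are $1+\Theta(\gamma)$. As $\gamma\to0$, the regime in which [1] found collaboration most useful, the best distortion factor is $1+\gamma-O(\gamma^2)$.

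## V. Conclusion

We extended the cumulative power-distortion tradeoff of [1] to arbitrary link costs and showed that its approximation threshold is exactly $\kappa_x\kappa_g$. For uncorrelated noise we found the order of the distortion and power thresholds at every local SNR. Their exact values at a fixed SNR remain open, as does the problem with individual power constraints. The exponents in our running times are large, and faster algorithms with the same guarantees would be useful.

## Appendix A: Proof of Theorem 1

Each magnitude guessed below is zero or lies between $2^{-\rm poly}$ and $2^{\rm poly}$. It can therefore be guessed to constant relative accuracy in polynomially many trials. We try all guesses and keep the best feasible output.

Let an optimal design use links $S^*$ and transmission power $P^*$. Guess $P\in[(1-\varepsilon)P^*,P^*]$. Replacing $P^*$ by $P$ increases $\Omega$ by at most a factor $1/(1-\varepsilon)$, and $c(S^*)\le Q:=P^C-P$. After adjusting $\varepsilon$, it suffices to prove the following.

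**Lemma 6.** Let $\Omega$ be as in (3), with (2) and $\kappa_x\ge\ell$. Let $b$ be any vector, and put $v=\max_{c(S)\le Q}\operatorname{val}(S)$. In polynomial time one can find $S$ with $c(S)\le\ell Q$ and $\operatorname{val}(S)\ge(1-\varepsilon)\ell v/\kappa$.

*Proof:* The argument is used twice. First take $N=\ell=\kappa_x=1$. The column items defined below do not occur, so no subroutine is needed. For the general case, use this one-column algorithm as a subroutine. Increasing $\kappa_g$ by an arbitrarily small factor, we may assume that the subroutine loses at most a factor $\kappa_g$.

Write $\|f\|^2=f^T\Omega f$, $L=MN$ and $\nu_{mn}=[E_x]_{nn}[\tilde\Sigma_g]_{mm}$. Let $f_n$ be column $n$ of $F$, padded with zeros. Condition (2) gives
$$\kappa_x\|f\|^2\ge\sum_n\|f_n\|^2,\qquad \kappa_g\|f_n\|^2\ge\sum_m\nu_{mn}F_{mn}^2. \tag{5}$$
Take a small constant $\delta>0$ and set
$$\lambda=\frac{1+\delta}{\ell},\quad t=\frac1{\lambda\kappa}\le1,\quad r=\Big\lceil2+\frac2\delta\Big\rceil,\quad k=\Big\lceil\frac{16r^2\ell}{\delta^2}\Big\rceil .$$
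Assume $v>0$, and scale $b$ by a guessed factor so that $1/4\le tv\le1$. Let $f^*$ attain $v$, so that $b^Tf^*=\|f^*\|^2=v$. Put $f^\circ=tf^*$. Then $\|f^\circ\|\le1$ and $\kappa\|f^\circ\|^2\le\ell$.

*Step 1: Decomposition into items.* Guess the $k$ nonzero columns of $f^\circ$ of largest norm, and call them *large*. In each large column, guess the $k^3$ support links with largest $\nu_{mn}(F^\circ_{mn})^2$. In both cases take all if there are fewer. Also guess in each large column an *anchor* $(j,n)$, a support link maximizing $g_j^2/\nu_{jn}$, and delete the links of that column with a larger ratio. Buy the guessed links and anchors, treat them as free from now on, and let $Q'$ be the remaining budget.

There are two kinds of *items*, each with a subspace, a norm $|\cdot|$, a weight $\rho_i$ and a cap $\tau_i\le1$.

- Each column that is not large is an item. Its subspace consists of the vectors in that column, with $|p|=\|p\|$, $\rho_i=\kappa_g$ and $\tau_i^2=\ell/k$.
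- Each remaining unbought link $(m,n)$ of a large column is an item. Its vectors are $p=a\,(e_{mn}-(g_m/g_j)e_{jn})$, with $|p|^2=\nu_{mn}a^2$, $\rho_i=1$ and $\tau_i^2=\ell/k^3$. If $g_j=0$, then $g_m=0$ and the anchor term is omitted.

A link vector is orthogonal to $g$ within its column. By the choice of anchor and the triangle inequality, every item therefore satisfies $\|p\|\le2|p|$.

Each vector on the undeleted links has a unique decomposition $f=p_0+\sum_ip_i$, with $p_0$ supported on bought links. Define
$$B(f)=\sum_i\rho_i|p_i|^2,\qquad R(f)=\|f\|^2-B(f)/\kappa .$$
By (5), $0\le R(f)\le\|f\|^2$. We write $R(\cdot,\cdot)$ for the associated bilinear form. The guesses and (5) give $\rho_i|p_i^\circ|^2\le\tau_i^2$, and hence $\|p_0^\circ\|\le3L$.

*Step 2: Relaxation.* A *plan* consists of a vector $p_0$ with $\|p_0\|\le3L$ and finitely supported random vectors $p_i$ such that
$$|p_i|\le\tau_i,\qquad \sum_i\mathbb E\,c(\operatorname{supp}p_i)\le Q'.$$
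Its mean $\mu=p_0+\sum_i\mathbb Ep_i$ satisfies $\|\mu\|\le5L$. Its *reward* is $Y=2b^T\mu$, and its value is
$$U=Y-R(\mu)-\lambda\sum_i\mathbb E|p_i|^2 .$$
Our benchmark is
$$U^\circ=2b^Tf^\circ-R(f^\circ)-\lambda B(f^\circ)=t\,[2v-tR(f^*)-B(f^*)/\kappa]\in[tv,2].$$
Given a plan, we claim that we can find another, denoted by primes, with
$$Y'-2R(\mu,\mu')-\lambda\sum_i\mathbb E|p_i'|^2\ \ge\ 2b^Tf^\circ-2R(\mu,f^\circ)-\lambda B(f^\circ)-\delta . \tag{6}$$

Define $\beta$ by $\beta^Tf=b^Tf-R(\mu,f)$. Choose $p_0'$ to maximize $\beta^Tp_0'$ on its ellipsoid. For an item, call $2\beta^Tp-\lambda|p|^2$ the *score* of $p$, and put $\sigma_i=2\beta^Tp_i^\circ-\lambda\rho_i|p_i^\circ|^2$. We construct for each item a list of candidates. One of them will have cost at most that of $p_i^\circ$ and score at least $\sigma_i-\delta/L$. A linear program over the probabilities of the candidates then gives (6).

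Zero is always a candidate. For an affordable link item, add its best capped vector.

For a column item, call the subroutine with vector $\beta$ and a budget $q\le Q'$, and take the best capped vector on the returned set. If $q$ covers the cost of $p_i^\circ$, that set supports a vector $p$ with $|p|=\sqrt{\kappa_g}|p_i^\circ|\le\tau_i$ and $\beta^Tp\ge\beta^Tp_i^\circ$. The score obtained is then at least $\sigma_i$.

If a candidate's support has $\operatorname{val}>1$, it already proves the lemma. Otherwise every candidate satisfies
$$|b^Tp|\le\|p\|\le2\tau_i, \tag{7}$$
so all scores are at most $24L$. Scale the costs to integers. For each level $z\in[0,24L]$ that is a multiple of $\delta/L$ and is reached at budget $Q'$, use bisection to find a budget $q$ that reaches $z$, such that $q=0$ or $q-1$ does not reach it. Add the resulting vector to the list. If $z\le\sigma_i$, every budget covering $p_i^\circ$ reaches $z$, so $q$ is at most the cost of $p_i^\circ$. This proves the claim.

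Now mix the two plans item by item, giving weight $a$ to the new one, and take the same convex combination of $p_0$ and $p_0'$. By (6), the value increases by at least
$$a\,[U^\circ-U+R(f^\circ-\mu)-\delta]-a^2R(\mu'-\mu).$$
For $a=\delta/(100L^2)$, this is at least $a(U^\circ-U-2\delta)$. Starting from the zero plan, $\lceil a^{-1}\ln(2/\delta)\rceil$ iterations give $U\ge U^\circ-3\delta$.

*Step 3: Rounding.* Replace each $p_i$ by the average of $\ell$ independent copies. The means are unchanged, the variances $V_i=\mathbb E|p_i|^2-|\mathbb Ep_i|^2$ are divided by $\ell$, and the expected cost is at most $\ell Q'$. For the new variables, define
$$H=Y-\|\mu\|^2-(1+\delta)\sum_iV_i .$$
Since $\rho_i/\kappa\le1/\kappa_x\le\lambda$,
$$H=U+\sum_i(\lambda-\rho_i/\kappa)\,|\mathbb Ep_i|^2\ge U .$$

Put the column items in one group, and the link items of each large column in a group of their own. Suppose that a group contains $r$ items that are still random. In each, choose two possible values, with difference $d_i$. For $u\in\mathbb R^r$, shifting probability $xu_i/|d_i|$ between these values moves the mean by $x\Delta$, where $\Delta=\sum_iu_id_i/|d_i|$.

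Require that the expected cost be unchanged and, in a link group, that the anchor coordinate of $\Delta$ vanish. These conditions define a subspace of dimension at least $r-2$. On it, $\|\Delta\|^2=u^T\Gamma u$ for a positive semidefinite $r\times r$ matrix $\Gamma$ with unit diagonal. For columns, $\Gamma$ is a Gram matrix. For links it is, up to signs, a principal submatrix of the correlation matrix of $\tilde\Sigma_g$.

Since $\operatorname{Tr}\Gamma=r$, the subspace contains $u\ne0$ with
$$\|\Delta\|^2\le\frac r{r-2}\,u^Tu\le(1+\delta)\,u^Tu .$$
The coefficient of $x^2$ in $H$ is $(1+\delta)u^Tu-\|\Delta\|^2\ge0$. We can thus move to an endpoint of the feasible interval without decreasing $H$, and one possible value disappears. Repeat until each group has fewer than $r$ random items.

*Step 4: Removing the random items.* Let $e$ be the sum of their means. The bounds $\|p\|,|b^Tp|\le2\tau_i$ in (7) survive averaging, so
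$$\|e\|,\ |b^Te|\ \le\ 2r\big(\sqrt{\ell/k}+k\sqrt{\ell/k^3}\big)\le\delta .$$
The support $S$ of $\mu-e$ has original cost at most $Q-Q'+\ell Q'\le\ell Q$. With $v'=\operatorname{val}(S)$,
$$tv-3\delta\le2b^T\mu-\|\mu\|^2\le2\sqrt{v'}(\|\mu\|+\delta)+2\delta-\|\mu\|^2\le v'+2\delta\sqrt{v'}+2\delta .$$
Either $v'\ge1\ge tv$, or $v'\ge tv-7\delta\ge(1-28\delta)tv$. Taking $\delta$ small proves the lemma. ∎

## Appendix B: Proof of Theorem 2

We use the hardness of Label Cover [13], [17]. An instance is a $d$-regular bipartite graph with maps $\pi_{eu}:[q]\to[q]$, one for each edge $e$ and endpoint $u$. The map at the right endpoint is the identity. Labels $\alpha,\alpha'$ satisfy $e=uv$ if $\pi_{eu}(\alpha)=\pi_{ev}(\alpha')$. For every $s>0$ there is $q$ for which it is NP-hard to distinguish

- YES: some labeling satisfies every edge;
- NO: every labeling satisfies at most a fraction $s$ of the edges.

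Duplicating vertices makes the usual biregular instances regular, with degree and size as large as desired. Choosing labels at random from lists gives the following fact.

**(L)** In a NO instance, if each vertex has a list of at most $z$ labels, then at most a fraction $z^2s$ of the edges are satisfied by some pair of listed labels.

*The covariances.* Let the graph have $n$ vertices, and assume first that $\kappa_x,\kappa_g>1$. Take $\delta>0$ small. For each edge $e$, define two matrices indexed by the pairs $(u,\alpha)$ with $u\in e$.

- $K_e$ has entry $1$ when the two vertices agree, and $0$ otherwise.
- $\Pi_e$ is the Gram matrix of the signed coordinate vectors $\pm\mathbf e_{\pi_{eu}(\alpha)}$, with opposite signs at the two endpoints.

Pad these with zeros and put
$$\Gamma_{x,e}=(\kappa_x^{-1}+\delta)I_e+\delta K_e+(1-\kappa_x^{-1}-2\delta)\Pi_e,\qquad \Gamma_x=\frac1d\sum_e\Gamma_{x,e},$$
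where $I_e$ is the identity on those pairs. Then $\Gamma_x$ has unit diagonal and $\Gamma_x\succeq(\kappa_x^{-1}+\delta)I$. Define $\Gamma_g$ in the same way. The indicator $\chi$ of a satisfying labeling obeys $\Pi_e\chi=0$, so
$$\chi^T\Gamma_x\chi=(\kappa_x^{-1}+2\delta)n,\qquad \chi^T\Gamma_g\chi=(\kappa_g^{-1}+2\delta)n. \tag{8}$$

**Lemma 7.** If $s$ is small enough in terms of $\delta$, then in a NO instance every $f$ with support $S$ satisfies
$$2\cdot\mathbf 1^Tf-f^T(\Gamma_x\otimes\Gamma_g)f\le(1+4\delta)|S|+\delta n^2 .$$

*Proof:* Group the coordinates into $n^2$ *cells*, indexed by pairs of vertices. Let cell $c$ contain $l_c$ elements of $S$, and let $y_c$ be the sum of $f$ over it. Empty cells are omitted from sums. We have
$$\Gamma_x\otimes\Gamma_g=d^{-2}\sum_{e,e'}\Gamma_{x,e}\otimes\Gamma_{g,e'}.$$
Each term involves four cells, and each cell occurs in $d^2$ terms. Call a term *clean* if none of its nonzero entries joins elements of $S$ in different cells.

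At most a fraction $4|S|/(zn^2)$ of the terms involve a cell with $l_c>z$. In any other unclean term, two first labels satisfy $e$, or two second labels satisfy $e'$. Fix $e'=u'v'$, and list at each vertex $u$ the first labels from those of the cells $(u,u'),(u,v')$ that have at most $z$ elements. By (L), the first event has probability at most $4z^2s$. The second is symmetric. The unclean fraction is thus at most
$$\omega=\frac{4|S|}{zn^2}+8z^2s .$$

Within a cell, each term is a convex combination of zero-one matrices of equivalence relations. By Cauchy–Schwarz, a clean term is at least $\sum y_c^2/l_c$, summed over its four cells. Hence the quadratic form is at least $\sum_c\vartheta_cy_c^2/l_c$, where $\vartheta_c$ is the clean fraction at $c$. The terms $K_e\otimes K_{e'}$ show that it is also at least $\delta^2\sum_cy_c^2$.

Average these bounds with weights $1-\delta$ and $\delta$, and maximize over each $y_c$. A cell with $\vartheta_c\ge1-\delta$ contributes at most $l_c/(1-\delta)^2$. There are at most $\omega n^2/\delta$ other cells, each contributing at most $\delta^{-3}$. Take $\delta\le1/5$, $z=\lceil4\delta^{-5}\rceil$ and $s=\delta^5/(8z^2)$. ∎

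*The network.* Take $T=n^3$ blocks with independent noises and channel gains. Each block has

- $nq$ informative sensors with observation gain $1$ and noise covariance $\Gamma_x$;
- $nq$ transmitters with mean channel gain $1/n$ and channel covariance $\Gamma_g$;
- links of cost $1$ from each of these sensors to each of these transmitters.

The transmitters' own observations have gain zero and independent unit noise, and can be ignored. Other links are unavailable. Set $\Sigma_h=0$, $\eta^2=\xi^2=n^{-2}$ and $P^C=Tn^2+1$. Condition (2) holds once $\eta^2\le\delta$.

On the available links, $\Omega$ is block diagonal, and each block dominates $\Gamma_x\otimes\Gamma_g$. In a NO instance, Lemma 7 gives
$$J_{\rm opt}(\ell P^C)\le T\,[\ell+O(\delta)+o(1)].$$
In a YES instance, take $P=1$ and use $\chi\otimes\chi$ in each block. The other terms of $\Omega$ contribute only $O(n)$ per block on this vector. By (8),
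$$J_{\rm opt}(P^C)\ge T\,[\kappa-O(\delta)-o(1)].$$
Since $\eta^2T\to\infty$, the ratio of the corresponding distortions approaches $\kappa/\ell$ as $n\to\infty$ and $\delta\to0$.

If one index equals $1$, omit that tensor factor. Lemma 7 holds with $n$ in place of $n^2$, by the same proof with vertices as cells. Use one block and $P^C=n+1$, with the following changes.

- If $\kappa_g=1$, take one transmitter, $g=1$, $\Sigma_g=0$, $\eta^2=\delta$ and $\xi^2=n^{-2}$. Then $\Omega\succeq\Gamma_x$.
- If $\kappa_x=1$, take one informative sensor with unit noise, $g=\mathbf 1$, $\eta^2=n^2$ and $\xi^2=1/n$. Then $\Omega\succeq(1+n^2)\Gamma_g$.

In each case (2) holds, the stated bound is asymptotically tight on $\chi$ at $P=1$, and $\eta^2J_{\rm opt}\to\infty$ in a YES instance. The same gap follows. ∎

## Appendix C: Proof of Theorem 4

Let an optimal design have transmission power $P^*$ and link cost $Q^*$, and let $f^*$ attain (4) for it. For each fixed integer $\ell\ge1$, we achieve information $J$ with total power at most
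$$(1+O(\varepsilon))\big[\max\{1,(1+\gamma)/\ell\}\,P^*+\ell Q^*\big]. \tag{9}$$

Put $\kappa=\max\{\ell,1+\gamma\}$, and define $\lambda,r,k$ as in Appendix A. Guess $P$ with $(1+\varepsilon)\lambda\kappa P^*\le P\le(1+2\varepsilon)\lambda\kappa P^*$. This time write the objective in (4) as $\sum_ny_n(f_n)-\|f\|^2$, where
$$y_n(p)=2h_ng^Tp-\tilde\Sigma_{nn}(g^Tp)^2,\qquad \|f\|^2=\frac{\xi^2}{P}\operatorname{Tr}[FE_xF^T].$$
Every column is an item, with $|p|=\|p\|$, $\rho_n=1$ and cap $2$. There is no $p_0$. The form $R=\|\cdot\|^2-B/\kappa$ is positive semidefinite by Example 1. Rescale the variables and objective so that $1/4\le B(f^*)\le1$. Since $\lambda\kappa\ge1$ and $f^*$ achieves $J$ at power $P^*$,
$$U^\circ:=\sum_ny_n(f_n^*)-R(f^*)-\lambda B(f^*)\ge J+\varepsilon\lambda\kappa\|f^*\|^2\ge J+\frac{\varepsilon}{4\ell}. \tag{10}$$

We repeat Steps 2 and 3 of Appendix A with reward $Y=\sum_n\mathbb Ey_n(p_n)$. This reward is linear in the probabilities. By concavity, it does not decrease when copies are averaged. Only the candidate lists and the treatment of costs must change.

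*Candidates.* The score is now $y_n(p)-2R(\mu,p)-\lambda|p|^2$. Use coordinates in which $|p|$ is Euclidean, and discard transmitters with $g_m=0$. Besides listing zero, try each link $j$ as the link of largest $|g_j|$ in the support of $f_n^*$. Charge for it and exclude links with larger gain.

The three quantities $g^Tp/g_j$, $R(\mu,p)$ and $|p|^2$ are sums over coordinates with coefficients $O(L)$. Restrict the coordinates to multiples of $\zeta$ in $[-1,1]$, and round each summand to a multiple of $\zeta$. Dynamic programming finds the cheapest vector for every triple of rounded sums. One of these vectors costs no more than $f_n^*$ and matches its three quantities to within $O(L^2\zeta)$. Changing coordinate $j$ by $O(L^2\zeta)$ then matches $y_n(f_n^*)$ exactly.

We therefore optimize coordinate $j$ of each vector, subject to $|p|\le2$, and list the results. For $\zeta$ a small multiple of $\delta/L^4$, the score lost is at most $\delta/L$, as Step 2 requires.

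*Costs.* Guess the $k$ most expensive columns of $f^*$. Guess upper estimates $q_n$ of their costs, and an upper estimate $Q$ of $Q^*$, within a factor $1+\delta$. In these columns allow only candidates of cost at most $q_n$, and charge $q_n$ for all of them. In the other columns allow only candidates of cost at most $Q/k$. Use the budget $(1+\delta)Q$. The candidates matching $f^*$ remain feasible.

After averaging, charge $\ell q_n$ for each expensive column, and apply Step 3 to the other columns. Fewer than $r$ of them remain random. Along a shift within a single column, $H$ is always convex. Hence these columns and the expensive ones can all be made deterministic without decreasing $H$. The charged cost rises by at most $r\ell Q/k\le\delta Q$.

The resulting vector has objective at least $U^\circ-3\delta$. By (10), this is at least $J$ when $\delta\le\varepsilon/(12\ell)$. This proves (9).

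*Choice of $\ell$.* Put $K=1+\gamma$. Taking $\ell=1$ gives the factor $K$. The best $\ell$ is also at least as good as any random choice.

If $K\le2$, choose $\ell=1$ with probability $1/K$ and $\ell=2$ otherwise. Both coefficients in (9) have mean $2-1/K\le1.09\sqrt K$.

If $K\ge2$, choose $\ell$ among the integers adjacent to $z=\sqrt{9K/8}$, with mean $z$. Then $\ell\le K$ and $\mathbb E[1/\ell]\le9/(8z)$. Both means are at most $z<1.09\sqrt K$. ∎

## Appendix D: Proof of Theorem 5

We use Lemma 3 with $a_n=\gamma$. The conductance is at least the reciprocal of the energy of any unit flow. It is at most the energy of any potential equal to $1$ at the supply and $0$ at the ground [16].

Strengths are specified at a nominal transmission power $P_0$ and scale with $P/P_0$. Rounding the channel gains to rationals has negligible effect. Each construction has a *source transmitter*, joined by free links to many *feeder* sensors. Let $G$ be the number of sensors that are not feeders. In upper bounds, the source and feeders have potential $1$, and each transmitter's own sensor has that transmitter's potential. All supply edges together then have energy at most $\gamma G$.

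### A. Low SNR

*A set system.* Take a Label Cover instance with $n$ vertices on each side, and a constant $k\le d$. A *star* is a right vertex $v$ with an ordered list of distinct neighbors $u_1,\dots,u_k$. An *element* is a star together with a map $\omega:[q]\to[k]$. The set $(u,\alpha)$ contains this element if, for some $i$, $u=u_i$ and $\omega$ sends the projection of $\alpha$ at $v$ to $i$.

All sets have the same size $\Delta$, and there are $n_e=n\Delta$ elements. In a YES instance, $n$ sets partition the elements.

Define
$$\psi(j)=\min_{0\le\phi\le1/2}\big\{\gamma j\,[(1-\phi)^2-\tfrac14]+\phi^2\big\},\qquad \Psi(\lambda)=\mathbb E\,\psi(\operatorname{Poisson}(\lambda)).$$
Both functions are concave and nondecreasing, vanish at zero and are at most $1/4$. Taking $\phi=\min\{\gamma j,1/2\}$ gives $\psi(j)+\gamma j/4\le\gamma j-(\gamma j)^2+(\gamma j)^3$. Hence
$$\Psi(1)+\gamma/4\le V:=\gamma-2\gamma^2+5\gamma^3 . \tag{11}$$

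Suppose that $\lambda n$ sets are selected in a NO instance, with $\lambda$ bounded by a constant, and that element $e$ lies in $j_e$ of them. For any $\delta>0$, suitable $k$ and $s$ ensure that
$$\frac1{n_e}\sum_e\psi(j_e)\le\Psi(\lambda)+\delta . \tag{12}$$

To prove this, regard the selected sets as lists of labels. Call a star *bad* if one of its lists has more than $z$ labels, or if labels in two different lists have the same projection. Markov's inequality handles the first event. For the second, give $v$ the projected list of a random neighbor and apply (L). The bad fraction is at most $k\lambda/z+k^2z^2s$.

On any other star, with $l$ listed labels, $j_e$ is a sum of independent Bernoulli$(1/k)$ variables with positive integer multiplicities totaling $l$. By concavity, replacing repeated variables by independent copies can only increase $\mathbb E\psi$. The total variation distance between Binomial$(l,1/k)$ and Poisson$(l/k)$ is at most $1/k$ [18]. The average on this star is therefore at most $\Psi(l/k)+1/k$. The mean of $l/k$ over all stars is $\lambda$. Jensen's inequality gives (12), on choosing $k$, then $z$, then $s$.

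*The network.* Let $p_0=4V/\gamma$, and take a positive rational $w$ just below $4\Psi'(1)/\gamma$. Concavity and (11) give $1+w\le p_0$.

Use a sensor for each set and a transmitter of strength $G$ for each element. Each incidence is a link of cost $1$. The source has strength $n_eG/\sqrt n$ and $nn_eG$ feeders. Each set sensor can be linked to it at cost $w\Delta$. Put $P_0=p_0n_e$ and $P^C=(1+w+p_0)n_e$.

In a YES instance, buy the links of the partition and spread a unit flow evenly. Its energy is $(1+1/\gamma+o(1))/(n_eG)$, so
$$\eta^2J_{\rm opt}(P^C)\ge(1-o(1))\,n_eG\,\frac{\gamma}{1+\gamma}.$$

In a NO instance, allow total power $xP^C$, where $1\le x\le2$. Suppose that a design uses transmission power $pn_e$, links $\lambda n$ sets to the source and buys $yn_e$ incidence links. Then $p+w\lambda+y\le x(1+w+p_0)$.

Give these selected sets potential $1$ and the other sets potential $0$. Give element $e$ the minimizing potential $\phi$ in $\psi(j_e)$. If it has $j\le j_e$ bought links to selected sets and $j'$ to other sets, its energy per unit strength is
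$$\gamma j(1-\phi)^2+\gamma j'\phi^2+\phi^2\le\psi(j_e)+\gamma(j+j')/4 .$$
Using (12), the tangent to $\Psi$ at $1$, (11) and $1+w\le p_0$, we obtain
$$\frac{\eta^2J}{n_eG}\le\frac p{p_0}\cdot\frac\gamma4(2xp_0-p)+O(\delta)+o(1)\le x^2V+O(\delta)+o(1).$$
Finally, for $\gamma\le1/5$,
$$\frac{\gamma}{(1+\gamma)V}=\frac1{1-\gamma+3\gamma^2+5\gamma^3}>1+\gamma-4\gamma^2=\Lambda .$$
Taking $x=1$ gives the distortion gap, since $n_eG\to\infty$. Taking $x=\sqrt\Lambda$ gives the power gap.

### B. High SNR

A *unique game* is a Label Cover instance, not necessarily regular, whose maps are permutations. Its value is the largest satisfiable fraction of edges. We use two results.

- For every $s_0>0$ there is an alphabet size $q_0$ for which it is NP-hard to distinguish value at least $1/3$ from value at most $s_0$ [19].
- The $t$-fold product of a game of value at most $s_0$ has value at most $(2\sqrt{s_0}/(1+s_0))^{t/2}\le(4s_0)^{t/4}$ [20].

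Put $L=\lceil\gamma\rceil$ and $s_0=3^{-8(L+2)}/4$. Then set $m_0=\lceil20L\log_2q_0\rceil+1$ and $d=L^2m_0$. For a sufficiently large constant $t$, take the $t$-fold product. Its alphabet has size $q=q_0^t$, and its value is either at least $3^{-t}$ or at most $s=3^{-2t(L+2)}$. Let $r=8\cdot3^t$.

Replace each vertex by a number of copies proportional to its degree, and spread each edge's weight evenly over the pairs of copies. This preserves the value. We obtain $n$ vertices on each side, each of weighted degree $1$, with edge weights at most $1/(rd)$.

*A sparse graph.* Form the graph on pairs $(u,\alpha)$ that joins labels satisfying a constraint, with the weight of that constraint. Its weighted adjacency matrix $A$ has operator norm $1$. Keep each edge independently with probability $rd$ times its weight.

In a YES instance, let $k_u$ count the kept edges at left vertex $u$ that agree with an optimal labeling. Their means satisfy $\mu_u\le rd$ and $\sum_u\mu_u\ge8dn$. Divide these edges into bundles of $d$, using at most $r$ bundles at each vertex. Since $\mathbb E(k_u-rd)^+\le\sqrt{\mu_u}$, the expected number of bundles at $u$ is at least $\mu_u/(2d)-2$. These counts are independent and bounded, so with probability $1-o(1)$ there are at least $n$ bundles.

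In a NO instance, consider disjoint sets $X,Y$ of at most $10Ln$ pairs each. Suppose that $X$ lies on the left and has at most $Lr$ labels per vertex. The indicator $\chi$ of a partial left labeling satisfies
$$\|A\chi\|_2^2\le\sum_v\max_\alpha(A\chi)_{v\alpha}\le sn .$$
Thus $\|A\mathbf 1_X\|_2\le Lr\sqrt{sn}$. The expected number of kept $X$–$Y$ paths of length at most $L$ is at most
$$\sum_{j=1}^L(rd)^j\,\mathbf 1_Y^TA^j\mathbf 1_X\le L(rd)^L\sqrt{10Ln}\cdot Lr\sqrt{sn}\le C\,3^{-t}n,$$
where $C$ does not depend on $t$ or $n$.

Edge-disjoint paths are kept independently. For large $t$, the probability of keeping $m_0n$ such paths is therefore at most $(C3^{-t}n)^{m_0n}/(m_0n)!\le2^{-tm_0n}$. There are at most $q^{20Ln}$ pairs $(X,Y)$. Take a union bound and consider a maximal family of disjoint paths. With probability $1-o(1)$, we obtain:

**(S)** For every such $X,Y$, deleting at most $Lm_0n$ edges leaves them at distance greater than $L$.

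*The network.* Put $P_0=5dn$ and $P^C=10dn$, and use the following nodes.

- Each pair $(u,\alpha)$ is a sensor. Each kept edge is a transmitter of strength $G$, with a link of cost $1$ to each endpoint.
- The source has strength $dnG$, has $dnG$ feeders, and is linked for free to one *relay* sensor.
- Each left vertex $u$ has $r$ *gates*, which are transmitters of strength $dG$. A gate can be linked to the relay and to each sensor $(u,\alpha)$, at cost $d$ per link.
- A *sink* transmitter of strength $\gamma dnG$ can be linked to each right sensor at cost $d$.

In a YES instance, route flow $1/n$ through each of $n$ bundles, using a separate gate for each, and then into the sink. The links cost at most $5dn$. The flow passes through nine layers of resistors, each with energy at most $1/(\gamma dnG)$. Therefore
$$\eta^2J_{\rm opt}(P^C)\ge\gamma dnG/9 .$$

In a NO instance, allow total power $xP^C$, where $1\le x\le\sqrt\gamma$. Strengths are multiplied by at most $2x$, and the links cost at most $10xdn$. Call a left vertex *heavy* if more than $Lr$ links are bought at its gates. Let $X$ consist of the sensors $(u,\alpha)$ that have a bought gate link and whose vertex is not heavy. Let $Y$ consist of all other pair sensors with a bought link of cost $d$.

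Apply (S). Give each pair sensor potential $\max\{0,1-\operatorname{dist}(X,\cdot)/L\}$, with distances measured after the deletion. An edge transmitter with a bought link takes the potential of its left endpoint. The relay has potential $1$, as does each gate with a bought link at a vertex that is not heavy. All remaining transmitters other than the source have potential $0$.

In units of $2xG$, the energy away from the supply edges is bounded as follows.

| Resistors | Bound |
|---|---|
| Source to ground | $dn$ |
| Gates and edge transmitters to ground | $10xdn$ |
| Relay to gates of heavy vertices | $(\gamma/L)\,10xdn$ |
| Links on undeleted edges | $(\gamma/L^2)\,10xdn$ |
| Links on deleted edges | $\gamma Lm_0n\le dn$ |

Adding $\gamma G\le dnG$ for the supply edges gives
$$\eta^2J_{\rm opt}(xP^C)\le65x^2dnG .$$
The YES and NO bounds have ratio $\gamma/(585x^2)$. Taking $x=1$ and $x=\sqrt{\gamma/600}$ proves the two assertions. ∎
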